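\documentclass[twocolumn,amsmath,amssymb,aps]{revtex4}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Permanent spike death and chance-level firing synchronization in excitatory Hodgkin-Huxley networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations have indicated that excitatory synapses of high efficacy interrupt the firing of Hodgkin-Huxley neurons, and that this spike death keeps network synchrony low however similar the neurons are. We prove stronger forms of both effects for the unreduced equations, in an explicit region of strong and slow synapses. One regularly firing input silences a neuron forever, from every initial state and whatever its other inputs do. No bistability is needed. In a network, every kernel of the connection graph then supports a state in which the surviving neurons run freely. Their coherence is exactly at chance level for arbitrarily small heterogeneity. In large symmetric networks, the initial conditions that allow nearly complete synchrony have exponentially small volume.
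\end{abstract}

\maketitle

\section{introduction}

Synchronous firing accompanies perception and attention, and its disturbances are associated with epilepsy and Parkinson's disease \cite{Uhlhaas}. It is therefore important to know which properties of synapses promote it and which limit it. Excitation can do either. Its effect depends on the response of the neuron and on the time course of the synaptic current \cite{Hansel,Sakaguchi}.

Wang, Xu, Wu, Huang and Wang \cite{Wang} found numerically that a strong and long excitatory pulse removes a Hodgkin-Huxley (HH) neuron from its limit cycle, and named the effect spike death. The death was permanent for bistable neurons and transient when the fixed point was unstable. In their networks with spike death, the firing coherence was low and hardly changed as the neurons were made identical. Uzuntarla et al. \cite{Uzuntarla} later showed by simulation that a synchronous volley can stop a whole network, and identified bistability and strong synchrony as the requirements for this. Related analytical results concern spike annihilation in a planar reduction \cite{Calitoiu}, contraction of a resting neuron under sparse input \cite{Cecconi}, and complete synchronization of simplified neurons \cite{You}. To our knowledge, the limitation of synchrony by spike death has not been proved, and the remaining coherence has not been calculated.

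In this work we do both for the equations of Ref.~\cite{Wang}, at higher synaptic efficacy than was simulated there. We first show that one regularly firing input stops a neuron permanently. This holds for every external current between 0 and 30 $\mu$A/cm$^2$, whether the fixed point is stable or not.

In a network, a neuron that has silenced all its presynaptic partners receives no input. It goes on firing and keeps them silent. We use this loop to construct states whose coherence can be found in closed form, and to bound the coherence reached from random initial conditions.

The model is described in Sec.~II. Permanent spike death is proved in Sec.~III, and its influence on synchrony is derived in Sec.~IV. Related work and the limits of the results are discussed in Sec.~V.

\section{model}

We use the units mV, msec, mS/cm$^2$ and $\mu$A/cm$^2$, with unit membrane capacitance. A HH neuron \cite{HH} with external current $I$ and synaptic conductance $G(t)$ obeys
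\begin{align}
\dot V={}&I+G(E_{syn}-V)+120m^3h(50-V)\nonumber\\
&-36n^4(V+77)-0.3(V+54.4),\label{eq:V}\\
\dot y={}&\alpha_y(1-y)-\beta_y y,\qquad y=m,h,n,
\end{align}
where
\begin{align*}
\alpha_m&=0.1(V+40)/[1-e^{-(V+40)/10}],\\
\beta_m&=4e^{-(V+65)/18},\\
\alpha_h&=0.07e^{-(V+65)/20},\\
\beta_h&=1/[1+e^{-(V+35)/10}],\\
\alpha_n&=0.01(V+55)/[1-e^{-(V+55)/10}],\\
\beta_n&=0.125e^{-(V+65)/80}.
\end{align*}
Note that $\dot n$ increases with $V$ and $\dot h$ decreases with $V$. A spike is an upward crossing of $V=20$. As in Ref.~\cite{Wang} we take $E_{syn}=30$, except in Theorem 4. For $0\le I\le30$ and $G\ge0$ the box $-77\le V\le50$, $0\le m,h,n\le1$ is forward invariant, and all states are taken in it.

In a network of $N$ neurons, neuron $i$ has current $I_i$ and $q_i$ presynaptic neurons. Its conductance is
\begin{equation}
G_i(t)=\frac{g_{syn}}{q_i}\sum_{j\to i}\alpha(t-t_j),\qquad
\alpha(s)=\frac{s}{\tau}e^{-s/\tau},
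\end{equation}
where $t_j$ is the latest firing time of neuron $j$. Before $j$ has fired its term is zero, and we say that its synapses are off. We consider solutions with finitely many spikes in finite time. An unending spike train is called \emph{tonic} if all its intervals lie between 10 and 17 msec.

Section III needs no assumption about the dynamics. In Sec.~IV we assume the usual repetitive firing of the isolated neuron for $8\le I\le12$. Precisely, it has a hyperbolic stable limit cycle that meets $V=20$ transversally and produces one spike per period, and the period $T(I)\in(10,17)$ is smooth and strictly decreasing. This is known from numerical bifurcation studies \cite{Rinzel}, with $T$ roughly between 14 and 16 msec.

To measure synchrony \cite{Buzsaki,Wang}, time is divided into bins of length $\gamma=1$. Let $X_i(l)=1$ if neuron $i$ fires in bin $l$, and $X_i(l)=0$ otherwise. The coherence is
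\begin{align}
K&=\frac{1}{N(N-1)}\sum_{i\ne j}K_{ij},\\
K_{ij}&=\frac{\sum_lX_i(l)X_j(l)}{[\sum_lX_i(l)\sum_lX_j(l)]^{1/2}},
\end{align}
in the limit of a long observation. We put $K_{ij}=0$ if either neuron is silent. Two independent stationary trains with mean intervals $T_i$ and $T_j$, and at most one spike per bin, have $K_{ij}=\gamma/\sqrt{T_iT_j}$. We call this value the chance level.

\section{permanent spike death of neuron}

Consider a neuron with $q$ inputs, of which at most $r$ ever fire. The region of high efficacy that we treat is
\begin{equation}
\tau\ge7,\qquad 9.4\,\tau\le\frac{g_{syn}}{q}\le\frac{660}{r}.
\label{eq:region}
\end{equation}
For example, $\tau=7$ and $g_{syn}=660$ satisfy it for all $r\le q\le10$.

\begin{theorem}
Let Eq.~(\ref{eq:region}) hold, and let $I(t)$ be piecewise continuous with values in $[0,30]$. Suppose that one input is tonic, with a spike at time $t_0$. The other inputs may fire at arbitrary times.

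(i) From every initial state, the neuron fires no spike after $t_0+500$, and from then on $n\ge0.71$ and $h\le0.152$.

(ii) The same holds from $t_0$ on if, at $t_0$,
\begin{equation}
n\ge0.78,\quad h\le0.08,\quad h+n\le1,\quad G\le80.
\label{eq:trap}
\end{equation}
\end{theorem}

The bounds on $n$ and $h$ show that the neuron is held in a refractory state, as in depolarization block by a constant current \cite{Izhikevich}. Two features of the synaptic input make the proof harder. The conductance can drop to zero at every presynaptic spike, which lets the channels recover. Also, $E_{syn}$ lies above the firing threshold, so a sudden volley of the other inputs could drag $V$ across it. We first bound the recovery, and then show that the potassium current outruns every possible volley. All numbers below are values of explicit functions, rounded in the safe direction.

\emph{Proof. Step 1: the conductance.} Let $s\in[0,17]$ be the time since the latest spike of the tonic input. Equation (\ref{eq:region}) gives $G\ge9.4se^{-s/7}$, so
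\begin{equation}
G\ge8\min(s,1),\qquad G\ge14\ \text{ for }s\ge2.
\label{eq:low}
\end{equation}
The jumps of $G$ are downward. Since $\alpha\le e^{-1}$ and $\tau\dot\alpha+2.5\alpha\le1.5e^{-1/3}$, between jumps we have
\begin{equation}
G<243,\qquad 10\dot G\le1014-3.57G.
\label{eq:high}
\end{equation}

\emph{Step 2: a lower bound on $V$.} Put $k=1+36n^4$ and
\begin{equation}
U(Y,n)=W-77,\qquad W=\frac{107Y}{Y+k}.
\end{equation}
The function $U$ increases with $Y$ and decreases with $n$. We claim that $V\ge U(Y(t),n)$ for any continuous $Y(t)\ge0$ that starts from zero and satisfies
\begin{equation}
\dot Y\le(k+Y)(G-Y).
\label{eq:Y}
\end{equation}
Indeed, at $V=U$ we may drop $I$ and the sodium current from Eq.~(\ref{eq:V}) to get
\[
\dot V\ge6.78+\frac{107k(G-Y)}{Y+k}+0.7W.
\]
Because $-\dot k\le4\beta_n(k-1)<0.7k$, we also have
\[
\dot U\le\frac{107k\dot Y}{(Y+k)^2}+0.7W<\dot V,
\]
and the claim follows.

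We make two choices of $Y$ in each interval of the tonic train. The solution of $\dot Y=(1+Y)(14-Y)$ started at $s=2$ reaches 13.5 after the time $(\ln406)/15<0.5$. Hence
\begin{equation}
V\ge U(13.5,n)\qquad\text{for }s\ge2.5.
\label{eq:plateau}
\end{equation}
As long as $k\ge8$, which is true for $n\ge0.67$, Eq.~(\ref{eq:low}) also allows
\begin{equation}
Y=\min\{\max(8s-1,0),7\}.
\label{eq:ramp}
\end{equation}

\emph{Step 3: potassium activation.} Let $s\ge2.5$. By Eq.~(\ref{eq:plateau}), $n\le0.7$ implies $V\ge-15$ and $\dot n\ge0.407-0.474n$. Likewise $n\le0.78$ implies $V\ge-25.1$ and $\dot n\ge0.314-0.39n$. So $n$ passes from 0 to 0.7 in less than 3.6 msec, and from 0.7 to 0.78 in less than 3.7 msec. At least 7.5 msec are available. Thus every interval ends with $n\ge0.78$.

We divide the first millisecond of the next interval into quarters. On them Eq.~(\ref{eq:ramp}) gives $Y\ge0,1,3,5$, and afterwards $Y=7$. Whenever $n$ is at most a level $n_*$, we have $V\ge U(Y,n_*)$, so $\dot n$ is at least its value at that voltage and at $n=n_*$. Table~\ref{tab} lists these values. Each rate, applied for 0.25 msec, gives the level in the next row. In the last row the rate is positive. In particular $n$ never reaches 0.67, which justifies Eq.~(\ref{eq:ramp}). Hence $n\ge0.71$ at all times after the first interval.

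\begin{table}
\caption{\label{tab}Bounds after a spike of the tonic input. Here $V_n\le U(Y,n_*)$ and $V_h\le U(Y,1-h_*)$. The rates are evaluated at $(V_n,n_*)$ and $(V_h,h_*)$.}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$Y$&$n_*$&$V_n$&$\dot n\ge$&$h_*$&$V_h$&$\dot h\le$\\
\hline
0&0.780&$-77.0$&$-0.108$&0.080&$-77.0$&0.117\\
1&0.753&$-69.2$&$-0.089$&0.110&$-72.7$&0.090\\
3&0.730&$-54.5$&$-0.053$&0.133&$-63.9$&0.051\\
5&0.716&$-42.5$&$-0.018$&0.146&$-55.8$&0.022\\
7&0.710&$-33.4$&0.010&0.152&$-48.9$&$-0.003$
\end{tabular}
\end{ruledtabular}
\end{table}

\emph{Step 4: the sum $h+n$.} We need a one-sided version of the old observation that $h+n$ varies little \cite{FitzHugh}. With $z=h+n-1$, $\phi=\beta_n-\alpha_h$ and $\psi=\alpha_n-\beta_h$,
\begin{equation}
\dot z=-n\phi+(1-n)\psi-(\alpha_h+\beta_h)z.
\end{equation}
The following bounds hold:
\[
\begin{array}{lll}
-77\le V\le-70:&\phi\ge0.0176,&\psi\le0.029,\\
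-70\le V\le-35:&\phi\ge0.043,&\psi\le0.074,\\
-35\le V\le50:&\phi\ge0.029,&\psi\le0.051.
\end{array}
\]
For $\phi$ only the endpoints need checking, since $\phi$ first increases and then decreases. For $\psi$ below $-35$, use $\psi\le\alpha_n(V_2)-\beta_h(V_1)$ on $[V_1,V_2]$, with division points $-70$, $-55$ and $-40$. Above $-35$, $\psi$ is convex and the endpoints suffice.

With $n\ge0.71$ it follows that $\dot z\le-0.004$ whenever $z\ge0$. As $z\le1$, after at most 250 msec more we have $h+n\le1$ permanently.

\emph{Step 5: sodium inactivation.} Now $h\le0.29$, and $h\ge h_*$ implies $V\ge U(Y,1-h_*)$. For $s\ge2.5$ and $h\ge0.08$, Eq.~(\ref{eq:plateau}) gives $V\ge-41.2$ and $\dot h\le0.022-0.371h$. This brings $h$ to 0.08 in less than 6.6 msec. So every complete interval ends with $h\le0.08$. The right half of Table~\ref{tab}, read as in Step 3, gives $h\le0.152$ throughout all later intervals.

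\emph{Step 6: the threshold.} Let $P=3492n^4$ and $H=3600h$. At $V=20$ these are the potassium current and the largest possible sodium current. We have shown that $P\ge887$ and $H\le550$. Define $u=\max(20-V,0)\le97$ and
\begin{equation}
Z=P-H-10G-10-u^2/50.
\end{equation}
If $Z\ge0$ and $V=20$, then
\[
\dot V\le30+10G+H-P-22.32<0,
\]
so no spike can occur. The jumps of $Z$ are upward. We shall show that $\dot Z\ge13$ whenever $Z\le0$.

The rate functions obey
\begin{align*}
\alpha_n&\ge0.75-0.01u,&\beta_n&\le0.0432+0.00106u,\\
\beta_h&\ge0.99-u/75,&3600\alpha_h&\le3.6+4.7u.
\end{align*}
The first bound is $x/(1-e^{-x})\ge x$. Those for $\beta_n$ and $\alpha_h$ follow from convexity. That for $\beta_h$ follows from concavity when $u\le55$, and from $d\beta_h/dV\le1/40$ and $\beta_h>0$ when $u\ge55$. Since $13968n^3(0.01-0.00894n)<21$, we obtain
\begin{align*}
\dot P&\ge13968n^3(0.75-0.7932n)-21u,\\
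-\dot H&\ge(0.99-u/75)H-3.6-4.7u.
\end{align*}
For $u>0$, Eq.~(\ref{eq:V}) gives
\[
\dot V\ge10G-P-22.32+(G+9.4)u.
\]
We insert these bounds and Eq.~(\ref{eq:high}) into $\dot Z=\dot P-\dot H-10\dot G+u\dot V/25$. The result increases with $G$, and $Z\le0$ means $10G\ge P-H-10-u^2/50$. Therefore
\begin{equation}
\dot Z\ge F+0.633H-bu+cu^2,
\label{eq:Zdot}
\end{equation}
where
\begin{align*}
F&=13968n^3(0.75-0.7932n)+0.357P-1022,\\
b&=27+0.054H\le56.7,\\
c&=\frac{P-H+82}{250}-\frac{u}{1250}-\frac{u^2}{12500}.
\end{align*}

Regard $F$ as a function of $P$. Its derivative $2.25/n-2.8158$ is decreasing and exceeds $-0.566$. Moreover
\[
F(887)>228,\quad F(2000)>243,\quad F(2440)>113.
\]
Next, $c\ge c_0(u)=1.676-u/1250-u^2/12500$. For $u\le40$ we have $c_0\ge1.5$. For $40\le u\le97$ the concave function $uc_0(u)$ exceeds 60, so $-bu+c_0u^2>0$ there.

If $P\le2000$, then $F\ge228$, and minimizing over $u$ gives
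\[
\dot Z\ge228+0.633H-b^2/6\ge40.
\]
If $P>2000$, then $Z\le0$ and $G<243$ imply $P\le2440+H+u^2/50$. Hence $F\ge113-0.566H-0.012u^2$. In this case $c-0.012\ge c_0+4.4$, and so
\[
\dot Z\ge113+0.067H-b^2/23.6\ge13.
\]
Both lower bounds are concave in $H$, so they need checking only at $H=0$ and $H=550$.

Since $Z>-2300$, it becomes positive within 180 msec and stays positive. The waiting times in Steps 3--6 add up to at most $17+250+34+180<500$ msec, which proves (i). Under Eq.~(\ref{eq:trap}) we have $Z>0$, and the conclusions of Steps 3--5 hold from $t_0$ without waiting. This proves (ii). $\square$

\section{influence on firing synchronization}

One consequence holds for every initial condition and every directed network that satisfies Eq.~(\ref{eq:region}) with $r=q$ at each neuron. No synapse can join two tonic neurons. Thus synchronous firing near the natural rate is impossible, even for identical neurons.

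To find states that do occur, let $S$ be a set of neurons and let $D$ be the set of their postsynaptic targets. We call $S$ a \emph{semikernel} if $S$ and $D$ are disjoint and every neuron presynaptic to $S$ lies in $D$. It is a \emph{kernel} if, in addition, $S\cup D$ is the whole network. These are standard notions of graph theory \cite{Neumann,Lara}.

We describe heterogeneity as in Ref.~\cite{Wang}. The currents $I_i$ are independent and uniform in $(10-w/2,10+w/2)$, with $w\le4$, and $w=0$ means identical neurons. We write $T_i=T(I_i)$.

\begin{theorem}
Let $S$ be a semikernel. Suppose that each $i\in D$ satisfies Eq.~(\ref{eq:region}), with $q=q_i$ and with $r$ the number of its inputs from outside $D$. Let all synapses be off at $t=0$.

(i) There is a nonempty open set of initial states of $S\cup D$ for which no neuron of $D$ ever fires, and each neuron of $S$ converges to its uncoupled limit cycle. The states of the other neurons are arbitrary.

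(ii) If $S$ is a kernel and $w>0$, then with probability one these solutions have $K_{ij}=\gamma/\sqrt{T_iT_j}$ for all distinct $i,j\in S$. With $\rho=|S|/N$,
\begin{equation}
K=\frac{\gamma}{N(N-1)}\sum_{\substack{i,j\in S\\ i\ne j}}\frac{1}{\sqrt{T_iT_j}}<\frac{\rho^2}{10}.
\label{eq:K}
\end{equation}
\end{theorem}

\emph{Proof.} Start each neuron of $D$ with $0.8<n<0.9$ and $h<0.05$. Start each neuron of $S$ in a small neighborhood of the point of its cycle 0.05 msec before the spike. We choose the neighborhood so that, without input, the neuron fires before $t=0.1$, is tonic, and converges to the cycle.

For the moment, delete all synapses that leave $D$. Then $S$ receives no input. For a neuron of $D$ and $t\le0.1$ we have $-0.15\le\dot n\le0.24$, $\dot h\le0.13$ and $G\le660t/7$. So Eq.~(\ref{eq:trap}) holds during this time, and $Z>0$ excludes a spike. By then a tonic input from $S$ has begun, and Theorem 1(ii) excludes all later spikes. The deleted synapses would never have been used. The solution is therefore also that of the original network, which proves (i).

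For (ii), the spike times of $i\in S$ are $\theta_i+\nu T_i+o(1)$ as the integer $\nu$ tends to infinity. Ignoring the error term, $X_i(l)=1$ exactly when the fractional part of $(\theta_i-l\gamma)/T_i$ lies in $[0,\gamma/T_i)$. The periods are independent and have continuous distributions. Hence $1$, $\gamma/T_i$ and $\gamma/T_j$ are almost surely rationally independent.

By Weyl's theorem \cite{Weyl}, the pairs of fractional parts for $i$ and $j$ are then equidistributed in the unit square. In particular the error term affects only a set of bins of zero density. The averages of $X_i$ and $X_iX_j$ are $\gamma/T_i$ and $\gamma^2/(T_iT_j)$, and Eq.~(\ref{eq:K}) follows. $\square$

Equation (\ref{eq:K}) contains neither $g_{syn}$ nor $\tau$. Averaged over the currents, it becomes
\begin{equation}
\langle K\rangle=\frac{|S|(|S|-1)}{N(N-1)}\,\gamma\,\langle T^{-1/2}\rangle^2=K_0[1+O(w^2)],
\label{eq:mean}
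\end{equation}
where $K_0=\gamma|S|(|S|-1)/[N(N-1)T(10)]$. This is an exact form of the insensitivity to heterogeneity seen in Ref.~\cite{Wang}. The low coherence does not come only from counting silent neurons, since the survivors themselves are at chance level.

The states exist for all phases of the survivors. To see this, let $S$ run on its cycles with any phases, and drive $D$ with its outgoing synapses deleted. After the transient of Theorem 1(i), restore those synapses in the off state. For exactly identical neurons the phase differences stay fixed. Then $K\le\rho^2$, and its average over independent uniform phases is again $K_0$. The division into $S$ and $D$ also tolerates noise. The currents of the dead neurons may vary arbitrarily in $[0,30]$, and the intervals of the survivors in $[10,17]$.

A directed graph without odd directed cycles has a kernel \cite{Richardson}. Call a network symmetric if all connections are reciprocal and there are no self-connections. Its kernels are its maximal independent sets, so they always exist. If all degrees are equal and positive, then $\rho\le1/2$ and Eq.~(\ref{eq:K}) gives $K<0.025$.

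In the next three paragraphs and in Theorem 3, the network is symmetric with
\begin{equation}
q_i\ge1,\qquad \tau\ge7,\qquad 9.4\tau q_i\le g_{syn}\le660
\label{eq:sym}
\end{equation}
for all $i$. This permits degrees up to 10, and Theorem 2 then applies to every semikernel.

Such a network has at least $2^{N/362}$ kernels. Indeed, there are at least $N/2$ edges, and at most 181 of them touch the endpoints of a given edge or their neighbors. So we can choose at least $N/362$ disjoint edges with no connections between them. Each choice of one endpoint per edge extends to a different maximal independent set.

A kernel state can be reached even from perfect synchrony. Start all neurons on their cycles, and enable their outgoing synapses one neuron at a time, every 600 msec. If a neuron has an earlier surviving neighbor, it is already dead at its turn, by Theorem 1(i). Otherwise it has received no input, and it silences its later neighbors before their turns. By induction the survivors form a kernel.

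We next turn to random initial conditions. Each single neuron of a symmetric network is a semikernel, so spike death can become permanent locally, whatever happens elsewhere.

\begin{theorem}
Let a symmetric network satisfy Eq.~(\ref{eq:sym}), with arbitrary currents in $[8,12]$. Start with the synapses off, and with neuron states independent and uniform in the box. There is a constant $\delta>0$, independent of $N$, the graph, the currents and the synaptic parameters, with the following property. With probability at least $1-e^{-\delta N/4}$, at least $\delta N$ neurons never fire, and
\begin{equation}
K\le(1-\delta)^2
\end{equation}
in every observation window.
\end{theorem}

\emph{Proof.} At most 101 neurons lie within distance two of a given one. So we can choose at least $N/101$ centers whose closed neighborhoods are disjoint. Call a center successful if it and its neighbors start in the sets used for Theorem 2(i).

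Each neighbor does so with probability 0.005. The center does so with probability at least some $p_1>0$. This constant is uniform in the current, because hyperbolic cycles persist under small changes of $I$ and $[8,12]$ is compact. The successes are thus independent, each with probability at least $p=p_1(0.005)^{10}$.

Put $\delta=p/202$. The expected number of successes is at least $2\delta N$. By the Chernoff bound, fewer than $\delta N$ occur with probability at most $e^{-\delta N/4}$. Each success gives a different neuron that never fires. Since $K_{ij}\le1$ for the remaining pairs, the bound on $K$ follows. $\square$

The upper limit in Eq.~(\ref{eq:region}) was needed because $E_{syn}=30$ exceeds the firing threshold. For a lower reversal potential, such as the common value $E_{syn}=0$, the restrictions on $\tau$ and on the degrees disappear. Kernel states then become the typical outcome at strong coupling.

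\begin{theorem}
Let $0\le E_{syn}<20$ and $\tau>0$, and take any finite symmetric network. Start the neurons on their cycles below threshold, with the synapses off and with distinct uncoupled first firing times. Scan the neurons in the order of these times, and put one in $S$ if none of its neighbors is already in $S$. For all sufficiently large $g_{syn}$, only the neurons of the kernel $S$ ever fire, and they stay on their cycles. For $w>0$, Eq.~(\ref{eq:K}) then holds with probability one.
\end{theorem}

\emph{Proof.} As before, it suffices to delete the synapses leaving $D$ and show that $D$ stays silent. A neuron $i\in D$ is free until its earliest neighbor $j\in S$ fires, and at that time it is still below threshold. Choose $V_1<20$ above both $E_{syn}$ and its voltage at that time.

Let $s$ be the time since the latest spike of $j$. While $V\ge V_1$ we have $\dot V\le M-\kappa s$. Here $M$ bounds the nonsynaptic currents on the box, and
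\[
\kappa=(V_1-E_{syn})\,g_{syn}e^{-17/\tau}/(q_i\tau).
\]
A time interval of length $d\le10$ contains at most one spike of $j$, so the integral of $s$ over it is at least $d^2/4$. An excursion above $V_1$ that has lasted a time $d$ therefore obeys $V-V_1\le Md-\kappa d^2/4$. For large $g_{syn}$ it ends within the time $4M/\kappa<10$, and its height is at most $M^2/\kappa<20-V_1$. So $i$ never fires. The coherence follows as in Theorem 2. $\square$

\section{discussion and conclusion}

We have proved that excitation can silence a HH neuron permanently, and that this limits the synchrony of a network. The results go beyond the observations of Refs.~\cite{Wang,Uzuntarla} in three respects. The death is permanent without a stable fixed point and without synchronous input. The coherence of the resulting states is known exactly, and is at chance level among the survivors. Finally, the surviving neurons are identified from the graph.

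Several ingredients have earlier counterparts. Annihilation of HH firing by a well-timed pulse was found by Best \cite{Best} and by Guttman, Lewis and Rinzel \cite{Guttman}. Ermentrout and Kopell \cite{Ermentrout} showed that strong coupling can stop neural oscillators, and Drover et al. \cite{Drover} explained how slow excitation delays firing. Depolarization block is well known \cite{Izhikevich}, and block of part of a population appears in recent simulations \cite{Lagosha}. In inhibitory networks, winners silence losers \cite{Angulo}, and the stable states of certain symmetric threshold-linear networks are maximal cliques of a graph \cite{Curto}. The relation between kernels, Boolean networks and sequential selection is also established \cite{Gadouleau}. Theorem 1 shows that the full HH equations realize this logic with excitation alone.

The results have definite limits. The region (\ref{eq:region}) is a sufficient one, and it does not contain the values $g_{syn}=1$, $\tau=2$ simulated in Ref.~\cite{Wang}. There the death was attributed to the falling phase of a single pulse, whereas here repeated pulses keep the neuron refractory. We have not proved the observations at those parameter values. For $E_{syn}=30$, kernel states may coexist with slow synchronous volleys, and the constant $\delta$ in Theorem 3 is very small. A directed network need not have a kernel, and for such networks we have no formula for $K$. Extending the bounds to weaker synapses will probably require the sodium current, which we dropped from the lower estimates of the voltage.

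\end{document}
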